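\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\VV{\mathcal V}
\def\W{\mathcal W}
\def\CC{\mathcal C}
\def\ve{\varepsilon}
\def\tT{\widetilde T}
\def\tH{\widetilde H}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\numberwithin{equation}{section}

\begin{document}

\title[Sobolev algebras on a prescribed domain]
{Sobolev algebras and higher-order embeddings on a prescribed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every bounded simply connected planar domain, every order $m$ and every
$p\in[1,\infty)$, we determine whether the $m$-th order Sobolev space built upon
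$L^p$ is a Banach algebra, and whether it embeds into $L^q$ for a given $q>p$.
The conditions are necessary and sufficient for the domain at hand, and are
explicit in terms of its Whitney squares. They also apply to Gromov hyperbolic
domains in any dimension. For rearrangement-invariant norms, both planar problems
are shown to be equivalent to Hardy type inequalities on a tree. By contrast, on
general domains in $\R^3$ the second-order problem contains the boundedness
problem for an arbitrary matrix from $\ell^2$ into $\ell^4$.
\end{abstract}

\maketitle

\section{Introduction and main results}

If $\Omega$ is a bounded domain in $\rn$, $n\ge2$, with the cone property, then
$W^{m,p}(\Omega)$ is closed under pointwise multiplication precisely when its
elements are bounded, that is, when $mp>n$, or $p=1$ and $m\ge n$. Once the
boundary is allowed to be irregular, the answer depends on the shape of $\Omega$.
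Our purpose is to find out how.

We adopt the setting of Cianchi, Pick and Slav\'ikov\'a \cite{CPS2}. Given a
rearrangement-invariant space $X(\Omega)$, let $\VV^mX(\Omega)$ be the space of
$m$ times weakly differentiable functions with finite norm
\[
\|u\|_{\VV^mX(\Omega)}=\sum_{k=0}^{m-1}\|\nabla^ku\|_{L^1(B_0)}+\|\nabla^mu\|_{X(\Omega)},
\]
where $B_0$ is a fixed ball with closure in $\Omega$. It is called a Banach
algebra if $\|uv\|_{\VV^mX(\Omega)}\le C\|u\|_{\VV^mX(\Omega)}\|v\|_{\VV^mX(\Omega)}$.
In \cite{CPS2} this property is characterized for John domains. That paper also
finds the condition under which it holds for \emph{all} domains whose
isoperimetric function has a given lower bound; the parallel theory for embeddings
is in \cite{CPS1}. These conditions are necessary for the worst member of the
class, but they do not decide the matter for a prescribed domain.

If $m=1$, the algebra property amounts to an embedding into $L^\infty(\Omega)$, and
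the embeddings of $\VV^1L^p(\Omega)$ on any domain are characterized by Maz'ya's
isoperimetric and isocapacitary inequalities \cite{Ma}. His method rests on
truncation, which is not available for $m\ge2$, and several first-order facts do
fail in higher order \cite{MN}. Higher-order criteria are known for special shapes,
such as cusps \cite{MP}, and there are results that are sharp within classes of
domains \cite{Be,CPS1}. To our knowledge, for $m\ge2$ neither the algebra property
nor the Sobolev inequality has been characterized on a general simply connected
planar domain. We do both here.

Trees have been used in this subject before. They appear in the first-order theory
of ridged domains \cite{EH,EHP}, in weighted higher-order inequalities on John
domains \cite{Va}, and in the description of Carleson measures for analytic Besov
spaces \cite{ARS}. Our geometric hypothesis is a form of the separation property of
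Buckley and Koskela \cite{BK}, and the idea of cutting off a function at a
separating ball is theirs.

From now on $\Omega$ is a bounded domain in $\rn$, $n\ge2$. Let $\W$ be its Whitney
decomposition into half-open dyadic cubes $Q$, with centre $x_Q$ and side
$\ell_Q$. A \emph{Whitney tree} is a rooted tree with vertex set $\W$ in which
neighbours have intersecting closures. Let $x_0$ be the centre of the root. We write
$R\preceq Q$ if $Q$ lies on the path from $R$ to the root, and set
\[
S(Q)=\bigcup_{R\preceq Q}R,\qquad \rho_Q(x)=\big(\ell_Q^2+|x-x_Q|^2\big)^{1/2}.
\]
Given $\lambda\ge1$, let $B_Q$ be the closed ball with centre $x_Q$ and radius
$\lambda\ell_Q$, and let $\Sigma_Q$ be the union of the components of
$\Omega\setminus B_Q$ that meet $S(Q)$. The tree is called \emph{separating} if,
for some $\lambda$, one has $x_0\notin\Sigma_Q$ for every $Q$. It is called
\emph{strongly separating} if, for some $\lambda$, one has $\Sigma_Q\subset S(Q)$
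for every $Q$. The second property implies the first.

\begin{theorem}\label{T:trees}
Every bounded simply connected planar domain has a strongly separating Whitney
tree, with an absolute constant $\lambda$. Every John domain in $\rn$ has a
strongly separating Whitney tree. Every bounded domain in $\rn$ whose
quasihyperbolic metric is Gromov hyperbolic has a separating Whitney tree.
\end{theorem}

In each case the tree is given by a shortest path rule. Let us consider Lebesgue
norms first. For $1\le p<\infty$, $j\ge1$ and $P\in\W$, define
\begin{equation}\label{E:wp}
\sigma_Q=\ell_Q^{1-\frac np},\qquad
w_{j,P}(x)=\big\|\big(\sigma_Q\,\rho_Q(x)^{j-1}\big)_{Q\succeq P}\big\|_{\ell^{p'}}.
\end{equation}
The norm involves finitely many terms, and $w_{1,P}$ is a constant.

\begin{theorem}\label{T:algebra}
Assume that $\Omega$ has a separating Whitney tree. Let $m\ge2$ and
$1\le p<\infty$, and set $d\mu_P=w_{m-1,P}^p\,dx$. Then $\VV^mL^p(\Omega)$ is a
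Banach algebra if and only if there is a constant $C$ such that, for all
$P\in\W$ and $Q\preceq P$,
\begin{align}
w_{m,P}(x_P)&\le C,\label{E:a}\\
w_{1,P}\,\mu_P(S(P))^{1/p}&\le C,\label{E:b}\\
\big\|\big(\sigma_R\,\mu_P(S(R))\big)_{R\preceq Q}\big\|_{\ell^{p'}}
&\le C\mu_P(S(Q))^{1/p'},\label{E:c}\\
\big\|\big(\sigma_R\,w_{m-1,P}(x_R)\,|S(R)|\big)_{R\preceq P}\big\|_{\ell^{p'}}
&\le C|S(P)|^{1/p'}.\label{E:d}
\end{align}
If $m=2$ or $p=1$, then \eqref{E:c} and \eqref{E:d} can be omitted.
\end{theorem}

The most familiar case reads as follows.

\begin{corollary}\label{C:H2}
Let $\Omega\subset\R^2$ be bounded and simply connected, and fix a separating
Whitney tree. Then $\VV^2L^2(\Omega)$ is a Banach algebra if and only if
\[
\sup_{P\in\W}\ \sum_{Q\succeq P}|x_Q-x_P|^2<\infty
\quad\text{and}\quad
\sup_{P\in\W}\ |S(P)|^{1/2}\,\#\{Q:Q\succeq P\}<\infty.
\]
\end{corollary}

Another consequence is a converse to the theorem of \cite{CPS2} on John domains.

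\begin{corollary}\label{C:john}
Assume that $\Omega$ has a separating Whitney tree. Then $\VV^nL^1(\Omega)$ is a
Banach algebra if and only if $\Omega$ is a John domain.
\end{corollary}

We turn to embeddings. For a general rearrangement-invariant space $X(\Omega)$, with
associate space $X'(\Omega)$, definition \eqref{E:wp} is replaced by
\[
w_{j,P}(x)=\Big\|\sum_{Q\succeq P}\ell_Q^{1-n}\rho_Q(x)^{j-1}\chi_Q(\cdot)\Big\|_{X'(\Omega)}.
\]
An obvious necessary condition for $\VV^mX(\Omega)\to Y(\Omega)$ is that
\begin{equation}\label{E:ball}
\VV^mX(B)\to Y(B)\quad\text{for a ball }B\subset\rn.
\end{equation}
This condition does not involve $\Omega$, and is equivalent to a one-dimensional
Hardy inequality \cite{CPS1}. Upper and lower estimates are recalled in
Section~\ref{S:background}.

\begin{theorem}\label{T:embedding}
Assume that $\Omega$ has a separating Whitney tree. Let $m\ge1$ and
$1\le p<q\le\infty$. Let $X$ and $Y$ be rearrangement-invariant spaces satisfying a
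lower $p$-estimate and an upper $q$-estimate, respectively. Then
$\VV^mX(\Omega)\to Y(\Omega)$ if and only if \eqref{E:ball} holds and
\begin{equation}\label{E:emb}
\sup_{P\in\W}\|w_{m,P}\,\chi_{S(P)}\|_{Y(\Omega)}<\infty.
\end{equation}
If $X=L^p$ and $Y=L^q$, then \eqref{E:emb} alone is necessary and sufficient.
\end{theorem}

Our most general result is a reduction principle for a single domain. For a finitely
supported real sequence $a=(a_Q)_{Q\in\W}$ and a multi-index $\alpha$ with
$|\alpha|<j$, set
\[
\|a\|=\Big\|\sum_Qa_Q\chi_Q\Big\|_{X(\Omega)},\qquad
T_{j,\alpha}a(x)=\sum_Qa_Q\,\ell_Q^{j-|\alpha|}(x-x_Q)^\alpha\chi_{S(Q)}(x),
\]
and let $T_ja$ be the vector $(T_{j,\alpha}a)_{|\alpha|<j}$.

\begin{theorem}\label{T:reduction}
Assume that $\Omega$ has a strongly separating Whitney tree. Let $m\ge1$, and let
$X$ be a rearrangement-invariant space such that the Hardy--Littlewood maximal
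operator is bounded on $X'(\Omega)$.

\textup{(i)} For any rearrangement-invariant space $Y$, the embedding
$\VV^mX(\Omega)\to Y(\Omega)$ holds if and only if \eqref{E:ball} holds and
$\|T_ma\|_{Y(\Omega)}\le C\|a\|$ for all $a$.

\textup{(ii)} The space $\VV^mX(\Omega)$ is a Banach algebra if and only if
\begin{equation}\label{E:cps}
\|r^{-1+\frac mn}\|_{X'(0,1)}<\infty
\end{equation}
and, for all $a$ and $b$,
\begin{equation}\label{E:bilinear}
\|T_ma\|_{L^\infty(\Omega)}\le C\|a\|,\qquad
\sum_{j=1}^{m-1}\big\||T_ja|\,|T_{m-j}b|\big\|_{X(\Omega)}\le C\|a\|\|b\|.
\end{equation}
\end{theorem}

In \cite{CPS2}, necessity is proved on a model domain where all the terms of the
Leibniz formula can be made nonnegative. On a general domain they cannot. We separate
them by an algebraic argument that needs $n\ge2$, and we use the algebra property
itself to absorb the errors caused by cutting off.

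Theorem~\ref{T:reduction} also settles the Poincar\'e inequality of any order in $L^2$,
a borderline case outside the scope of Theorem~\ref{T:embedding}.

\begin{prop}\label{P:L2}
Assume that $\Omega$ has a strongly separating Whitney tree. Then
$\VV^mL^2(\Omega)\to L^2(\Omega)$ if and only if there is a constant $C$ such that
\[
\sum_{R\preceq Q}\ \sum_{|\alpha|<m}\ell_R^{2m-2|\alpha|-n}
\Big(\int_{S(R)}(x-x_R)^\alpha\pi(x)\,dx\Big)^2\le C\int_{S(Q)}\pi^2\,dx
\]
for every $Q\in\W$ and every polynomial $\pi$ of degree less than $m$.
\end{prop}

One may hope for criteria of a similar kind on arbitrary domains, as in the
first-order theory. Our last result explains why they should not be expected. Up to a
compact operator, the gradient on a second-order Sobolev space can be any block
diagonal matrix.

\begin{theorem}\label{T:universal}
Let $A$ be an infinite real block diagonal matrix with finite blocks. There exist a
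bounded domain $\Omega\subset\R^3$ with $\VV^2L^2(\Omega)\to L^\infty(\Omega)$,
disjoint balls $O_i\subset\Omega$ indexed by the rows of $A$ and congruent within each
block, a bounded linear surjection $J:\VV^2L^2(\Omega)\to\ell^2$, and a compact
operator $K:\VV^2L^2(\Omega)\to L^4(\Omega;\R^3)$, such that
\begin{equation}\label{E:universal}
\nabla u=\sum_i(AJu)_i\,|O_i|^{-1/4}\chi_{O_i}\,e_3+Ku
\quad\text{for }u\in\VV^2L^2(\Omega).
\end{equation}
In particular, $\VV^2L^2(\Omega)$ is a Banach algebra if and only if $A$ is bounded
from $\ell^2$ into $\ell^4$.
\end{theorem}

\begin{remark}
The blocks may be the finite sections of any infinite matrix, and then $A$ is bounded
if and only if that matrix is. If instead the $k$-th block is the column
$(i^{-1/4})_{1\le i\le k}$, then the gradient maps $\VV^2L^2(\Omega)$ into
$L^{4,\infty}(\Omega)$, but not into $L^4(\Omega)$. Thus the equivalence of weak and
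strong type inequalities, on which capacitary criteria depend, fails in second order.
\end{remark}

\begin{remark}
The assumption on $X'$ in Theorem~\ref{T:reduction} admits $L^p$ for
$1\le p<\infty$ and every Orlicz space with the $\Delta_2$ condition. It excludes
$L^\infty$ and the exponential classes. For $\VV^mL^p(\Omega)\to L^q(\Omega)$ with
$q\le p$ and $(p,q)\ne(2,2)$, we prove the reduction but give no explicit test.
\end{remark}

\section{Background}\label{S:background}

We write $\lesssim$ and $\approx$ for relations that hold up to constants independent
of the functions, sequences and cubes involved. Functions are real-valued, and
$d(x)=\dist(x,\partial\Omega)$.

For rearrangement-invariant spaces we refer to \cite{BS}. On a set $E$ of finite
measure we put $\|f\|_{X(E)}=\|f^*(|E|\,\cdot)\|_{X(0,1)}$. These spaces have the Fatou
property, and a linear operator that is bounded on $L^1$ and $L^\infty$ is bounded on
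each of them. Averaging over the cubes of $\W$ is a contraction, and hence
\begin{equation}\label{E:wdual}
w_{j,P}(x)=\sup_{\|a\|\le1}\ \sum_{Q\succeq P}|a_Q|\,\ell_Q\,\rho_Q(x)^{j-1}.
\end{equation}
A space satisfies a lower $p$-estimate if $(\sum\|f_i\|^p)^{1/p}\lesssim\|\sum f_i\|$
for disjointly supported $f_i$. It satisfies an upper $q$-estimate if
$\|\sum f_i\|\lesssim\|(\|f_i\|)_i\|_{\ell^q}$ for such $f_i$. If $X$ satisfies a lower
$p$-estimate with $p<\infty$, then the maximal operator $M$ is bounded on $X'$, by
\cite[Section~2.b]{LT} and the Lorentz--Shimogaki theorem
\cite[Chapter~3, Theorem~5.17]{BS}.

Whitney cubes satisfy $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. Touching cubes
have comparable sides. The open concentric cubes $Q^*$ of side $\frac98\ell_Q$ lie in
$\Omega$, and each meets a bounded number of the others. Since
$d(x)\le d(x_Q)+|x-x_Q|$,
\begin{equation}\label{E:rho}
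\ell_R\lesssim\rho_Q(x)\approx\rho_Q(x_R)\quad\text{for }Q,R\in\W,\ x\in R.
\end{equation}
By Sobolev's integral representation \cite[Section~1.1.10]{Ma}, for
$u\in W^{m,1}(Q^*)$ there is a polynomial $\pi_Q$ of degree less than $m$ such that
$\|\pi_Q\|_{L^1(Q^*)}\lesssim\|u\|_{L^1(Q^*)}$ and
\begin{equation}\label{E:rep}
|\nabla^k(u-\pi_Q)(x)|\lesssim\int_{Q^*}\frac{|\nabla^mu(y)|}{|x-y|^{n-m+k}}\,dy
\quad\text{for a.e. }x\in Q^*,\ 0\le k<m.
\end{equation}

If $\Omega$ is a John domain, then $\VV^mX(\Omega)$ is a Banach algebra if and only if
it embeds into $L^\infty(\Omega)$, and if and only if \eqref{E:cps} holds
\cite[Theorem~1.1 and Corollary~1.2]{CPS2}. On a ball $B$, the norm of $\VV^mX(B)$
controls the lower-order derivatives in $X(B)$. If $\overline B\subset\Omega$, a
higher-order reflection followed by a cut-off therefore extends $\VV^mX(B)$ boundedly
into $\VV^mX(\Omega)$. This shows that \eqref{E:ball} is necessary for
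$\VV^mX(\Omega)\to Y(\Omega)$. By scaling, \eqref{E:ball} does not depend on $B$.

Any two of the sets $S(Q)$ are nested or disjoint, so the martingale Carleson embedding
theorem applies to them. In dual form it reads as follows (see e.g.\ \cite{ARS}; the case
$p=1$ is trivial). Let $\mu$ be a finite measure, $\nu_R\ge0$ and $1\le p<\infty$. The
norm of $c\mapsto\sum_{R\preceq P}c_R\nu_R\chi_{S(R)}$, from $\ell^p$ into $L^p(\mu)$, is
comparable to the least $C$ such that
\begin{equation}\label{E:carleson}
\big\|\big(\nu_R\,\mu(S(R))\big)_{R\preceq Q}\big\|_{\ell^{p'}}\le C\mu(S(Q))^{1/p'}
\quad\text{for all }Q\preceq P.
\end{equation}
A matrix version is due to Culiuc and Treil \cite[Theorem~1.1]{CT}. Let $W$ be an
integrable function on $\Omega$ with values in the positive semidefinite matrices, and
let $q_R$ be nonnegative quadratic forms. Then
$\sum_Rq_R(\int_{S(R)}Wf)\lesssim\int_\Omega Wf\cdot f$ for all vector-valued $f$ if and
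only if
\begin{equation}\label{E:CT}
\sum_{R\preceq Q}q_R\Big(\int_{S(R)}Wc\Big)\lesssim\int_{S(Q)}Wc\cdot c
\quad\text{for all $Q$ and all constant vectors }c.
\end{equation}

Finally, a bounded domain with Gromov hyperbolic quasihyperbolic metric has the ball
separation property \cite{BHK,BB}: there is a constant $C$ such that, whenever $z$ lies
on a quasihyperbolic geodesic joining $x$ and $y$, every curve joining $x$ and $y$ in
$\Omega$ meets $B(z,Cd(z))$.

\section{Key inequalities on trees}

In this section the Whitney tree is arbitrary. We use the positive operators
\[
H_ja=\sum_Q|a_Q|\,\ell_Q\,\rho_Q^{j-1}\chi_{S(Q)},
\]
which satisfy $|T_ja|\lesssim H_ja$. At each point these sums have finitely many terms.
By the Fatou property, estimates for $T_j$ and $H_j$ therefore pass from finitely
supported sequences to all sequences.

Our first lemma adapts to trees the halving argument of Christ and Kiselev \cite{CK}.

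\begin{lemma}\label{L:local}
Let $N\in\{1,2\}$. Assume that $X$ satisfies a lower $p$-estimate and $Y$ an upper
$q$-estimate, where $p<Nq$. Let $k_{Q_1,\dots,Q_N}$ be nonnegative measurable functions,
symmetric in the indices and vanishing outside $\bigcap_iS(Q_i)$, and set
\[
\mathcal K(a^1,\dots,a^N)=\sum_{Q_1,\dots,Q_N}|a^1_{Q_1}|\cdots|a^N_{Q_N}|\,k_{Q_1,\dots,Q_N}.
\]
Suppose that $\|\chi_{S(P)}\mathcal K(a^1,\dots,a^N)\|_Y\lesssim\prod\|a^i\|$ whenever
$P\in\W$ and $a^1$ is supported in $\{Q:Q\succeq P\}$. Then
$\|\mathcal K(a^1,\dots,a^N)\|_Y\lesssim\prod\|a^i\|$ for all sequences.
\end{lemma}

\begin{proof}
By homogeneity and positivity it suffices to bound $\mathcal K(a,\dots,a)$ for a finitely
supported $a$ with $\|a\|=1$. For $\CC\subset\W$, let $\nu(\CC)$ be the supremum of
$\sum_i\|a\chi_{\CC_i}\|^p$ over all partitions $\{\CC_i\}$ of $\CC$. Then $\nu$ is
superadditive, $\|a\chi_\CC\|^p\le\nu(\CC)$ and $\nu(\W)\lesssim1$.

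We define generations of connected subsets of the tree, starting with $\W$ in generation
$0$. Given $\CC$ of generation $k$, choose $P_\CC\in\CC$ minimal for $\preceq$ subject to
\[
\nu(\{R\in\CC:R\preceq P_\CC\})>\tfrac12\nu(\CC).
\]
This is possible, since the top vertex of $\CC$ qualifies and only finitely many vertices
do. The components of $\CC\setminus\{P_\CC\}$ on which $\nu$ is positive are put in
generation $k+1$. Each has mass at most $\frac12\nu(\CC)$: those below $P_\CC$ by
minimality, and the remaining one by superadditivity. Thus the sets of generation $k$ are
disjoint and satisfy $\nu(\CC)\lesssim2^{-k}$.

Let $x\in Z\in\W$, and let $Q_1,\dots,Q_N\succeq Z$ belong to the support of $a$. The path
from $Z$ to the highest $Q_i$ has positive mass, so there is a last $\CC$ containing it,
and then $P_\CC$ lies on this path. Hence
$\mathcal K(a,\dots,a)\le N\sum_\CC F_\CC$. Here $F_\CC$ is the restriction to
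$S(P_\CC)\cap\bigcup_{Z\in\CC}Z$ of $\mathcal K(a^1,\dots,a^N)$, where $a^1$ is the
restriction of $a$ to $\{Q\in\CC:Q\succeq P_\CC\}$ and, if $N=2$, $a^2=a\chi_\CC$.
By assumption $\|F_\CC\|_Y\lesssim\nu(\CC)^{N/p}$. In one generation the functions $F_\CC$
have disjoint supports, and $\sum\nu(\CC)\lesssim1$. The upper $q$-estimate bounds the norm
of their sum in generation $k$ by a multiple of $2^{-k(N/p-1/q)}$, which is summable.
\end{proof}

The next lemma shows that boundedly many polynomials account for the size of $w_{j,P}$ at
all points at once.

\begin{lemma}\label{L:auerbach}
Given $j$ and $P$, there exist multi-indices $\alpha_i$ with $|\alpha_i|<j$ and sequences
$a^i$, supported in $\{Q:Q\succeq P\}$ and with $\|a^i\|\le1$, such that the polynomials
$\pi_i(x)=\sum_Qa^i_Q\ell_Q^{j-|\alpha_i|}(x-x_Q)^{\alpha_i}$ satisfy
$w_{j,P}\lesssim\sum_i|\pi_i|$ on $\rn$. Their number is bounded in terms of $n$ and $j$.
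\end{lemma}

\begin{proof}
For $|\alpha|<j$, let $\Pi_\alpha$ be the set of all polynomials of the stated form with
multi-index $\alpha$. Choosing signs in \eqref{E:wdual} gives
$w_{j,P}(x)\lesssim\sum_\alpha\sup_{\pi\in\Pi_\alpha}|\pi(x)|$. The set $\Pi_\alpha$ is
compact. As in Auerbach's lemma, choose in it a basis of its span whose determinant has
maximal modulus. By Cramer's rule, every element of $\Pi_\alpha$ has coordinates in $[-1,1]$
in this basis. The union of these bases has the required property.
\end{proof}

The following algebraic fact will separate the terms of the Leibniz formula.

\begin{lemma}\label{L:span}
Let $n\ge2$, $0\le k,l\le m$ and $k+l\ge m$. The polynomials
$(\partial_y+\partial_z)^\gamma(y^\alpha z^\beta)$, with $|\alpha|=k$, $|\beta|=l$ and
$|\gamma|=m$, span the homogeneous polynomials of degree $k+l-m$ in $(y,z)\in\rn\times\rn$.
\end{lemma}

\begin{proof}
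Let $G$ be homogeneous of degree $k+l-m$, and assume that $G(\partial_y,\partial_z)$
annihilates all these polynomials. By duality, it suffices to show that $G=0$. The
assumption says that $G(\xi,\eta)(\xi+\eta)^\gamma$ has no terms of bidegree $(k,l)$ when
$|\gamma|=m$. Hence the same is true of $G(\xi,\eta)(e\cdot\xi+e\cdot\eta)^m$ for every
$e\in\rn$. If $G_i$ denotes the part of $G$ of degree $i$ in $\xi$, this means that
\[
\sum_{i=0}^{k+l-m}\binom m{k-i}G_i(\xi,\eta)\,(e\cdot\xi)^{k-i}(e\cdot\eta)^{m-k+i}=0.
\]
When $\xi$ and $\eta$ are linearly independent, the pair $(e\cdot\xi,e\cdot\eta)$ is
arbitrary, so $G_i(\xi,\eta)=0$ for all $i$. Such pairs $(\xi,\eta)$ are dense.
\end{proof}

We conclude by interpreting the conditions of Theorem~\ref{T:algebra}.

\begin{lemma}\label{L:testing}
Let $X=L^p$, $1\le p<\infty$, and $m\ge2$. Conditions \eqref{E:b}--\eqref{E:d} hold if and
only if, uniformly in $P$,
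\begin{align}
\|\chi_{S(P)}\,w_{m-1,P}\,H_1b\|_{L^p}&\lesssim\|b\|,\label{E:first}\\
\Big\|\sum_{R\preceq P}|b_R|\,\ell_R\,w_{m-1,P}(x_R)\chi_{S(R)}\Big\|_{L^p}
&\lesssim\|b\|.\label{E:second}
\end{align}
They imply that
\begin{equation}\label{E:positive}
\|H_ja\,H_{m-j}b\|_{L^p}\lesssim\|a\|\|b\|\quad\text{for }1\le j\le m-1.
\end{equation}
If $m=2$ or $p=1$, then \eqref{E:b} alone implies \eqref{E:positive}.
\end{lemma}

\begin{proof}
Put $c_R=|b_R|\ell_R^{n/p}$, so that $\|b\|=\|c\|_{\ell^p}$ and $|b_R|\ell_R=c_R\sigma_R$.
Only cubes comparable with $P$ contribute to \eqref{E:first}. For $b$ supported in
$\{R\succeq P\}$, that inequality is equivalent to \eqref{E:b}. For $b$ supported in
$\{R\preceq P\}$, it is equivalent to \eqref{E:c}, by \eqref{E:carleson}. Likewise
\eqref{E:second} is equivalent to \eqref{E:d}, since $w_{m-1,P}\le w_{m-1,Q}$ when
$Q\preceq P$.

To prove \eqref{E:positive}, we apply Lemma~\ref{L:local} with $N=2$, $q=p$ and
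\[
k_{Q,R}=\ell_Q\ell_R(\rho_Q+\rho_R)^{m-2}\chi_{S(Q)}\chi_{S(R)}.
\]
Let $a$ be supported in $\{Q\succeq P\}$, and let $x\in S(P)$. By \eqref{E:wdual}, the terms
of $\mathcal K(a,b)(x)$ with $R\succeq P$ sum to at most a multiple of
$w_{1,P}\,w_{m-1,P}(x)\|a\|\|b\|$, and \eqref{E:b} applies. Next, \eqref{E:rho} and the
triangle inequality give $\rho_R(x)\lesssim\rho_Q(x)+\rho_Q(x_R)$. Hence the terms with
$R\preceq P$ sum to at most a multiple of
\[
\|a\|\sum_{R\preceq P}|b_R|\ell_R\big(w_{m-1,P}(x)+w_{m-1,P}(x_R)\big)\chi_{S(R)}(x),
\]
and \eqref{E:first} and \eqref{E:second} apply.

If $m=2$, then \eqref{E:b} reads $w_{1,P}|S(P)|^{1/(2p)}\lesssim1$. Lemma~\ref{L:local}, with
$N=1$, gives $\|H_1a\|_{L^{2p}}\lesssim\|a\|$, and \eqref{E:positive} follows. If $p=1$ and
$R\preceq P$, then $\sigma_R\mu_P(S(R))\le w_{1,R}\,\mu_R(S(R))$. Moreover,
$\rho_Q(x_R)\le\rho_Q(x)+\rho_R(x)$ yields
$\sigma_Rw_{m-1,P}(x_R)\lesssim w_{1,R}\,w_{m-1,R}(x)$, which we integrate over $S(R)$. Thus
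\eqref{E:b} implies \eqref{E:c} and \eqref{E:d}.
\end{proof}

\section{Proofs of the main results}

We begin with the construction of the trees.

\begin{proof}[Proof of Theorem~\ref{T:trees}]
\emph{Simply connected planar domains.} We use planar duality of spanning trees. Consider
the plane graph whose vertices are the corners of the Whitney squares, and whose edges are
the portions of their sides between consecutive vertices. Every edge borders exactly two
squares, and an edge at a vertex $v$ has length comparable to $d(v)$.

Let $D(v)$ be the infimum of the lengths of infinite edge paths starting at $v$. Such a path
of finite length converges to a point of $\partial\Omega$, so $D(v)\ge d(v)$. The segment from
$v$ to a nearest boundary point meets only closed squares of side $\lesssim d(v)$, and a
bounded number of each size. Their boundaries form an infinite connected graph of total length
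$\lesssim d(v)$. Hence $D(v)\lesssim d(v)$, with an absolute constant.

For each $v$, choose a neighbour $f(v)$ with $D(v)=|v-f(v)|+D(f(v))$, and call the edge
$[v,f(v)]$ a \emph{wall}. The path $\gamma_v$ through $v,f(v),f^2(v),\dots$ has length at most
$D(v)$, and tends to $\partial\Omega$. Only finitely many paths $\gamma_{v'}$ pass through a
given $v$, because $d(v')\gtrsim D(v')\ge D(v)$ for them. Let $\mathcal T$ be the graph on $\W$
in which two squares are joined if they share an edge that is not a wall.

The graph $\mathcal T$ has no cycles. Indeed, a cycle would give a Jordan curve in $\Omega$
that misses all walls and crosses some edge exactly once, and thus encloses a vertex $v$. By
simple connectivity, the closed region bounded by this curve is a compact subset of $\Omega$.
So $\gamma_v$ would have to meet the curve, which is impossible.

For $\mathcal A\subset\W$, let $\partial\mathcal A$ be the set of edges bordering exactly one
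square of $\mathcal A$. Every vertex belongs to an even number of these edges. We claim that
each wall $[v,f(v)]$ in $\partial\mathcal A$ lies on $\gamma_{v'}$ for some endpoint $v'$ of an
edge of $\partial\mathcal A$ that is not a wall. Indeed, $\partial\mathcal A$ has a second edge
at $v$. If this edge is a wall, it has the form $[v_1,f(v_1)]$ with $f(v_1)=v$, and we repeat
the argument at $v_1$. The process stops, by the finiteness noted above.

If $\mathcal A$ is a component of $\mathcal T$, then $\partial\mathcal A$ consists of walls. It
is empty by the claim, so $\mathcal A=\W$ and $\mathcal T$ is a tree. Fix a root, and let
$\mathcal A=\{R:R\preceq Q\}$ for another square $Q$. Then $\partial\mathcal A$ has exactly one
edge $[v,v']$ that is not a wall, and this edge borders $Q$. By the claim,
$\Omega\cap\partial S(Q)\subset[v,v']\cup\gamma_v\cup\gamma_{v'}$. This set lies in $B_Q$ for an
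absolute $\lambda$, and hence $\Sigma_Q\subset S(Q)$.

\emph{John domains.} The conclusion is essentially known \cite{Va}, but the proof is short. Let
the root contain the John centre, and let $\phi(Q)$ be the least value of $\sum1/\ell_R$ over
chains of touching cubes from $Q$ to the root. A John curve issuing from $x_Q$ meets only cubes
of side $\gtrsim\ell_Q$, and a bounded number of each size. Hence
$1\le\ell_Q\phi(Q)\le C$. Take the next cube in a minimizing chain as the parent $Q^-$ of $Q$.
Then $\phi(Q^-)=\phi(Q)-1/\ell_Q\le(1-1/C)\phi(Q)$. So the sides decay geometrically down the
tree, and $S(Q)\subset B_Q$ for large $\lambda$.

\emph{Gromov hyperbolic domains.} Take a tree of chains to the root with the least number of
cubes. These chains are quasigeodesics of the quasihyperbolic metric, with uniform constants.
Let $x\in S(Q)$. By the stability of quasigeodesics, $x_Q$ is at bounded quasihyperbolic
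distance from a point $z$ on a geodesic joining $x_0$ and $x$. Thus $B(z,Cd(z))\subset B_Q$ for
large $\lambda$, and every curve from $x_0$ to $x$ meets $B_Q$.
\end{proof}

The sufficiency of our conditions does not depend on separation. Below, $\|u\|$ stands for
$\|u\|_{\VV^mX(\Omega)}$ when $u$ is a function.

\begin{prop}\label{P:suff}
The conditions in Theorem~\ref{T:reduction} are sufficient for any Whitney tree and any
rearrangement-invariant spaces $X$ and $Y$.
\end{prop}

\begin{proof}
Let $u\in\VV^mX(\Omega)$, take $\pi_Q$ from \eqref{E:rep}, and set
\[
g_u=\sum_Q\chi_{Q^*}\sum_{k=0}^m\ell_Q^{k-m}|\nabla^k(u-\pi_Q)|.
\]
By \eqref{E:rep}, $g_u$ is dominated by the image of $|\nabla^mu|$ under a positive operator
bounded on $L^1$ and $L^\infty$. Hence $\|g_u\|_X\lesssim\|u\|$. Let $R^-$ be the parent of
$R$, with $\pi_{R^-}=0$ if $R$ is the root, and write
\[
\pi_R-\pi_{R^-}=\sum_{|\alpha|<m}a^\alpha_R\,\ell_R^{m-|\alpha|}(x-x_R)^\alpha.
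\]
If $R$ is the root, then $|a^\alpha_R|\lesssim\|u\|$. Otherwise $R^*\cap(R^-)^*$ contains a
cube of side comparable to $\ell_R$, and so $|a^\alpha_R|\lesssim\ell_R^{-n}\int_{R^*}g_u$.
Consequently $\|a^\alpha\|\lesssim\|u\|$. Telescoping gives
$\pi_Q=\sum_\alpha T_{m,\alpha}a^\alpha$ on $Q$, whence
\begin{equation}\label{E:poly}
|\nabla^k\pi_Q|\lesssim\sum_\alpha|T_{m-k}a^\alpha|\quad\text{on }Q,\quad0\le k<m.
\end{equation}

Split $\W$ into finitely many families $\W_i$, in each of which the cubes $Q^*$ are disjoint.
Take $\varphi_Q\in C^\infty_0(Q^*)$ equal to $1$ on $Q$, with
$|\nabla^k\varphi_Q|\lesssim\ell_Q^{-k}$, and set
$u_i=\sum_{Q\in\W_i}\varphi_Q(u-\pi_Q)$. The series converges in $W^{m,1}(B)$, where
$B$ is a ball containing $\Omega$, and
\begin{equation}\label{E:localpart}
\|u_i\|_{\VV^mX(B)}\lesssim\|g_u\|_X\lesssim\|u\|,\qquad u=\pi_Q+u_i\ \text{ on }Q\in\W_i.
\end{equation}
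Part (i) follows from \eqref{E:poly}, \eqref{E:localpart} and \eqref{E:ball}.

For (ii), decompose a second function as $v=\pi'_Q+v_i$ on $Q\in\W_i$. By \eqref{E:cps}, the
Sobolev space on every ball is a Banach algebra. This shows that $uv$ is $m$ times weakly
differentiable. It also bounds the norms of $uv$ on $B_0$, and those of
$\nabla^m(u_iv_i)$. The terms $\nabla^m(\pi_Q\pi_Q')$ are controlled by \eqref{E:poly} and the
second inequality in \eqref{E:bilinear}. By the first one, $|\pi_Q|\lesssim\|u\|$ on $Q$, and
thus $|\nabla^k\pi_Q|\lesssim\ell_Q^{-k}\|u\|$ there. Therefore
$|\nabla^m(\pi_Qv_i)|\lesssim\|u\|g_v$ on $Q$, and similarly
$|\nabla^m(u_i\pi'_Q)|\lesssim\|v\|g_u$. Altogether $\|uv\|\lesssim\|u\|\|v\|$.
\end{proof}

We now introduce test functions. Assume that the tree is separating, that $M$ is bounded on
$X'$, and, as we may, that $B_0$ is centred at $x_0$. Fix $\eta\in C_0^\infty(B(0,2))$ with
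$0\le\eta\le1$ and $\eta=1$ on $B(0,\frac32)$. Define $\Phi_Q=1$ on $\Sigma_Q$, and
$\Phi_Q(x)=\eta\big((x-x_Q)/(\lambda\ell_Q)\big)$ elsewhere in $\Omega$. Then $\Phi_Q$ is smooth
in $\Omega$, and
\[
\chi_{S(Q)}\le\Phi_Q\le1,\qquad|\nabla^k\Phi_Q|\lesssim\ell_Q^{-k}\chi_{2B_Q}\quad\text{for }1\le k\le m.
\]
Let $\tT_{j,\alpha}$, $\tT_j$ and $\tH_j$ be defined as $T_{j,\alpha}$, $T_j$ and $H_j$, with
$\Phi_Q$ in place of $\chi_{S(Q)}$, and put $\tH_0=0$. Errors will be measured by
\[
E_ja=\sum_Q|a_Q|\,\rho_Q^j\,(\ell_Q/\rho_Q)^\kappa,\qquad\kappa=n+\tfrac12,\quad0\le j\le m.
\]
For $|\gamma|\le m$, the Leibniz formula gives
\begin{equation}\label{E:deriv}
D^\gamma\tT_{m,\alpha}a=\sum_Qa_Q\ell_Q^{m-|\alpha|}\Phi_Q\,D^\gamma(x-x_Q)^\alpha
+O(E_{m-|\gamma|}a),
\end{equation}
and the sum on the right is $O(\tH_{m-|\gamma|}a)$. If the tree is strongly separating, then
$\Phi_Q=\chi_{S(Q)}$ outside $2B_Q$, and hence
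\begin{equation}\label{E:strong}
|T_ja-\tT_ja|\lesssim E_ja.
\end{equation}

\begin{lemma}\label{L:test}
One has $\|E_0a\|_X\lesssim\|a\|$ and $\|\tT_{m,\alpha}a\|_{\VV^mX(\Omega)}\lesssim\|a\|$.
Moreover, $\|u\|\lesssim\|a\|$ for every smooth $u$ satisfying
$|\nabla^ku|\lesssim E_{m-k}a$ for $0\le k\le m$. This applies to $u=E_ma$.
\end{lemma}

\begin{proof}
We use Bojarski's duality argument \cite{Bo}. Since $\kappa>n$, one has
$\int_\Omega(\ell_Q/\rho_Q)^\kappa|h|\lesssim\int_QMh$. Thus
$\int_\Omega E_0a\,|h|\lesssim\|a\|\|Mh\|_{X'}\lesssim\|a\|\|h\|_{X'}$, which is the first
estimate. The last assertion follows, since $E_ja\lesssim E_0a$ in the bounded set $\Omega$.

By \eqref{E:deriv}, $|\nabla^m\tT_{m,\alpha}a|\lesssim E_0a$. If $2B_Q$ misses $B_0$, then
$\Phi_Q=0$ on $B_0$, because $x_0\notin\Sigma_Q$. Only finitely many cubes remain, since they
satisfy $\ell_Q\gtrsim\dist(B_0,\partial\Omega)$. For these cubes $|a_Q|\lesssim\|a\|$, which
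bounds the lower-order terms of the norm.
\end{proof}

The next proposition is the heart of the necessity proofs.

\begin{prop}\label{P:nec}
If $\VV^mX(\Omega)$ is a Banach algebra, then it embeds into $L^\infty(\Omega)$, and
\begin{gather}
\|E_ma\|_{L^\infty}+\|\tH_ma\|_{L^\infty}\lesssim\|a\|,\label{E:n1}\\
\|E_ja\,(E_{m-j}b+\tH_{m-j}b)\|_X\lesssim\|a\|\|b\|\quad\text{for }0\le j\le m,\label{E:n2}\\
\big\||\tT_ja|\,|\tT_{m-j}b|\big\|_X\lesssim\|a\|\|b\|\quad\text{for }1\le j\le m-1.\label{E:n3}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1.} As in \cite{CPS2}, we consider powers of $u$. For every ball $B$ with closure in
$\Omega$,
\[
\|u\|_{L^\infty(B)}=\lim_{k\to\infty}\|u^k\|_{L^1(B)}^{1/k}
\le\limsup_{k\to\infty}\|u^k\|^{1/k}\le C\|u\|,
\]
where $C$ is the algebra constant. By Lemma~\ref{L:test}, the continuous functions $E_ma$ and
$\tT_{m,\alpha}a$ are thus bounded at every point by a multiple of $\|a\|$. For a fixed $x$ and
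$\alpha$, choose the signs of $a_Q$ so that all terms of $\tT_{m,\alpha}a(x)$ are nonnegative.
Summing over $\alpha$ gives \eqref{E:n1}.

\emph{Step 2.} Set $\mathcal E=E_0a\,(E_mb+\tH_mb)+E_ma\,E_0b$. Then
$\|\mathcal E\|_X\lesssim\|a\|\|b\|$, by \eqref{E:n1} and Lemma~\ref{L:test}. Young's inequality,
applied to each product of powers of $\rho_Q$ and $\rho_R$, shows that for every $\ve>0$
\begin{equation}\label{E:young}
\begin{aligned}
E_ja\,E_{m-j}b&\le\mathcal E&&\text{for }0\le j\le m,\\
E_ja\,\tH_{m-j}b&\le\ve E_{m-1}a\,\tH_1b+C_\ve\mathcal E&&\text{for }0\le j\le m-2.
\end{aligned}
\end{equation}
To prove \eqref{E:n2}, it remains to estimate $E_{m-1}a\,\tH_1b$. If $m=1$, this is at most
$\mathcal E$. Let $m\ge2$, assume that $a,b\ge0$, and define
\[
u_i=\sum_Qa_Q\,\ell_Q^\kappa\,\rho_Q^{m-1-\kappa}(x-x_Q)_i\quad(1\le i\le n),\qquad
v=\tT_{m,(m-1)e_1}b.
\]
Then $|\nabla^ku_i|\lesssim E_{m-k}a$, so that $\|u_i\|\lesssim\|a\|$. Since
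$m-1-\kappa\ge\frac12-n$,
\begin{equation}\label{E:div}
\sum_i\partial_iu_i=\sum_Qa_Q\ell_Q^\kappa\rho_Q^{m-1-\kappa}
\Big(n+(m-1-\kappa)\frac{|x-x_Q|^2}{\rho_Q^2}\Big)\ge\frac12E_{m-1}a.
\end{equation}
Let $\gamma=e_i+(m-1)e_1$. Expand $D^\gamma(u_iv)$, and apply \eqref{E:deriv} to $v$. The only
nonzero derivative of order at least $m-1$ of $(x-x_R)_1^{m-1}$ is $\partial_1^{m-1}$. Hence
\[
D^\gamma(u_iv)=\gamma_i\,(m-1)!\,\partial_iu_i\,\tH_1b
+O\Big(\mathcal E+\sum_{j=0}^{m-2}E_ja\,\tH_{m-j}b\Big).
\]
Divide by $\gamma_i$, sum over $i$, and use \eqref{E:div} and \eqref{E:young} with a small
$\ve$. We obtain the pointwise bound
\[
E_{m-1}a\,\tH_1b\lesssim\sum_i|\nabla^m(u_iv)|+\mathcal E.
\]
The algebra property now gives \eqref{E:n2}.

\emph{Step 3.} Let $a$ and $b$ have arbitrary signs. Let $k,l\le m-1$ satisfy $k+l\ge m$. Call a
polynomial $F(y,z)$ admissible if
\[
\Big\|\sum_{Q,R}a_Qb_R\,\ell_Q^{m-k}\ell_R^{m-l}\,\Phi_Q\Phi_R\,F(x-x_Q,x-x_R)\Big\|_X
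\lesssim\|a\|\|b\|.
\]
Take $F=(\partial_y+\partial_z)^\gamma(y^\alpha z^\beta)$ with $|\alpha|=k$, $|\beta|=l$ and
$|\gamma|=m$. By \eqref{E:deriv}, the sum inside the norm equals
$D^\gamma(\tT_{m,\alpha}a\;\tT_{m,\beta}b)$, up to terms that are controlled by \eqref{E:n2} and
by the same estimate with $a$ and $b$ interchanged. So $F$ is admissible, by the algebra property
and Lemma~\ref{L:test}. By Lemma~\ref{L:span}, every monomial of degree $k+l-m$ is admissible.

Now let $|\alpha|<j$ and $|\beta|<m-j$. Choose $k=m-j+|\alpha|$, $l=j+|\beta|$ and
$F=y^\alpha z^\beta$. The sum inside the norm is then $\tT_{j,\alpha}a\;\tT_{m-j,\beta}b$, and
\eqref{E:n3} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduction}]
Sufficiency is Proposition~\ref{P:suff}. If $\VV^mX(\Omega)\to Y(\Omega)$, then \eqref{E:ball}
holds, and $\|\tT_ma\|_Y+\|E_ma\|_Y\lesssim\|a\|$ by Lemma~\ref{L:test}. By \eqref{E:strong},
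$\|T_ma\|_Y\lesssim\|a\|$, which proves (i).

If $\VV^mX(\Omega)$ is a Banach algebra, then (i) applies with $Y=L^\infty$. This gives
\eqref{E:cps} and the first inequality in \eqref{E:bilinear}. The second one follows from
\eqref{E:strong}, \eqref{E:n2} and \eqref{E:n3}, since $|\tT_ja|\lesssim\tH_ja$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:embedding}]
Assume \eqref{E:emb}. By \eqref{E:wdual}, Lemma~\ref{L:local} applies with $N=1$ and
$\mathcal K=H_m$. Thus $\|T_ma\|_Y\lesssim\|H_ma\|_Y\lesssim\|a\|$. Together with
\eqref{E:ball}, this gives the embedding, by Proposition~\ref{P:suff}.

Conversely, assume the embedding, and take $\pi_i$ from Lemma~\ref{L:auerbach} with $j=m$. On
$S(P)$ one has $\Phi_Q=1$ for all $Q\succeq P$, so that $\pi_i=\tT_{m,\alpha_i}a^i$ there.
Lemma~\ref{L:test} gives $\|\pi_i\chi_{S(P)}\|_Y\lesssim1$, and \eqref{E:emb} follows.

For $X=L^p$ and $Y=L^q$, condition \eqref{E:emb} implies $\ell_P^{m-n/p+n/q}\lesssim1$, and hence
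$m-\frac np+\frac nq\ge0$. This yields \eqref{E:ball}, unless $q=\infty$, $p>1$ and $mp=n$. In that
case $w_{m,P}^{p'}\ge\#\{Q:Q\succeq P\}$, which is unbounded, so \eqref{E:emb} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algebra}]
If $x\in R\preceq P$, then $w_{m,P}(x)\le w_{m,R}(x)\approx w_{m,R}(x_R)$, by \eqref{E:rho}. Hence
\eqref{E:a} is equivalent to \eqref{E:emb} with $Y=L^\infty$. By Theorem~\ref{T:embedding}, it is
equivalent to $\VV^mL^p(\Omega)\to L^\infty(\Omega)$, and it implies both \eqref{E:cps} and
$\|H_ma\|_{L^\infty}\lesssim\|a\|$. Sufficiency now follows from Lemma~\ref{L:testing} and
Proposition~\ref{P:suff}.

Conversely, let $\VV^mL^p(\Omega)$ be a Banach algebra. Proposition~\ref{P:nec} gives \eqref{E:a}.
Fix $P$, and let $\pi$ be one of the polynomials of Lemma~\ref{L:auerbach} for $j=m-1$, with
sequence $a$ and multi-index $\alpha$. On $S(P)$ we have $\pi=\tT_{m-1,\alpha}a$. Since
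$H_1b\le\tT_{1,0}|b|$, inequality \eqref{E:n3} gives
$\|\chi_{S(P)}\pi H_1b\|_{L^p}\lesssim\|b\|$. Summing over the polynomials $\pi$ yields
\eqref{E:first}.

Next, write $x_R-x_Q=(x-x_Q)-(x-x_R)$. By the binomial formula, on $S(P)$,
\[
\sum_Rb_R\ell_R\,\pi(x_R)\Phi_R
=\sum_{\beta\le\alpha}(-1)^{|\beta|}\binom\alpha\beta\,
\tT_{m-1-|\beta|,\alpha-\beta}a\;\tT_{1+|\beta|,\beta}b.
\]
By \eqref{E:n3}, the norm of the right-hand side in $L^p$ is $\lesssim\|b\|$. Give $b_R$ the sign
of $\pi(x_R)$ and sum over $\pi$ to obtain \eqref{E:second}. Lemma~\ref{L:testing} completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:H2} and~\ref{C:john}]
For $m=n=p=2$ one has $\sigma_Q=1$ and $\sum_Q\ell_Q^2=|\Omega|$. So \eqref{E:a} and \eqref{E:b}
are the two conditions of Corollary~\ref{C:H2}.

For $m=n$ and $p=1$, condition \eqref{E:a} says that $\rho_Q(x_P)\lesssim\ell_Q$ whenever
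$P\preceq Q$. The path from any cube to the root then contains a bounded number of cubes of each
size. By \eqref{E:rho}, those that precede $Q$ have side $\lesssim\ell_Q$, so their sides sum to
$\lesssim\ell_Q$. A polygonal line along this path is therefore a John curve. The converse is
contained in \cite[Theorem~1.1]{CPS2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:L2}]
By Theorem~\ref{T:reduction} and duality, the embedding is equivalent to
\[
\sum_R\sum_{|\alpha|<m}\ell_R^{2m-2|\alpha|-n}\Big(\int_{S(R)}(x-x_R)^\alpha g\,dx\Big)^2
\lesssim\int_\Omega g^2\,dx\quad\text{for }g\in L^2(\Omega).
\]
Let $e(x)$ be the vector of all monomials of degree less than $m$, and let $W=e\otimes e$. Every
$g$ has the form $e\cdot f$, and then $Wf=ge$ and $Wf\cdot f=g^2$. The inner sum is a nonnegative
quadratic form in $\int_{S(R)}Wf$. The conclusion is now \eqref{E:CT}, with $\pi=e\cdot c$.
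\end{proof}

It remains to prove Theorem~\ref{T:universal}. A narrow passage between two parts of a domain in
$\R^3$ transmits the value of a function in $\VV^2L^2$, but hardly constrains its gradient. It
thus acts as a joint, and we assemble a linkage that computes a given linear map, in the spirit
of Kempe's linkages.

\begin{proof}[Proof of Theorem~\ref{T:universal}]
In Steps 1--4 we fix the $k$-th block $A_k$ of $A$.

\emph{Step 1: linear algebra.} A \emph{scheme} consists of labels $0,\dots,L$ and of finitely many
distinct points in the planes $x_3=0$ and $x_3=1$, called joints. Each joint is shared by two
labels, one of which is $0$ if the joint lies in the plane $x_3=0$. A \emph{state} is a family of
affine functions $\pi_l$, with $\pi_0=0$, such that $\pi_l(z)=\pi_{l'}(z)$ whenever $l$ and $l'$
share $z$. A \emph{register} is either the label $0$ or a label with three noncollinear joints in
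the plane $x_3=0$. For a register, $\pi_l=t_lx_3$ with $t_l\in\R$, and $t_0=0$.

Start with one input register for each column of $A_k$. Given distinct registers $l,l'$ and
$\theta\in\R\setminus\{0,1\}$, we can add a new register $l''$ and an auxiliary label with five new
joints. Three of these are points $z$, $z'$ and $\theta z+(1-\theta)z'$ at height $1$, shared with
$l$, $l'$ and $l''$. The other two lie at height $0$, on a line not parallel to $z-z'$. Every state
then extends uniquely, with $t_{l''}=\theta t_l+(1-\theta)t_{l'}$.

Since $t_0=0$, these operations produce multiples and sums. We thus obtain a scheme whose states
$(\pi^t_l)$ are parametrized by the vector $t$ of input values, and which has, for each row $i$, its
own output register with value $(A_kt)_i$. If $(\pi_l)$ is any family of affine functions with
$\pi_0=0$, and $t_j=\partial_3\pi_j$ for the input registers $j$, then
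\begin{equation}\label{E:defect}
\sum_l\|\pi_l-\pi^t_l\|\le C\sum_z|\pi_l(z)-\pi_{l'}(z)|.
\end{equation}
Here any norm on affine functions is used, and the sum on the right runs over the joints. Indeed,
both sides are seminorms on a finite-dimensional space, and the left one vanishes whenever the
right one does.

\emph{Step 2: the linkage.} Take a box $\widehat U=(-r,r)^2\times(-2r,2r)$ containing the joints,
and let $U$ be its open lower half. In the upper half choose disjoint congruent balls $O_i$, one
for each row, of volume $\omega$ and away from the joints. We realize each label $l$ as a domain
$D_l\subset\widehat U$ that is a finite union of open convex sets, with the following properties.
\begin{itemize}
\item $D_0\supset U$, the other domains lie in $\{x_3>0\}$, and the $i$-th output register contains
$O_i$.
\item The closures of two domains meet exactly at the joints they share.
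\item In disjoint balls $B(z,\delta)$ about the joints, the two domains concerned are opposite
vertical cones with vertex $z$ and a fixed aperture, except that $D_0$ is a half-space if $z_3=0$.
No other domain meets $B(z,\delta)$.
\item With $Z_l=D_l\setminus(U\cup\bigcup_iO_i)$,
\begin{equation}\label{E:thin}
\sum_l|\nabla\pi^t_l|\,|Z_l|^{1/4}\le2^{-k}\omega^{1/4}|t|\quad\text{for all }t.
\end{equation}
\end{itemize}
To do so, connect the joints of each label, and its ball or cube if it has one, by polygonal lines
that are vertical near the joints. In three dimensions, the lines of different labels can be kept
apart, and away from the other balls. Thicken them slightly, with conical tips. The states do not
depend on the thickness, so \eqref{E:thin} holds when it is small.

For small $\ve>0$, put $r_z=\ve$ for one joint $z_j$ at height $0$ of each input register $j$, and
$r_z=\ve^2$ for all other joints. Set $G=\bigcup_lD_l\cup\bigcup_zB(z,r_z)$. Below, $C_0$ denotes
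absolute constants, and $C$ denotes constants independent of $\ve$.

\emph{Step 3: estimates.} Let $\|\nabla^2u\|_{L^2(G)}\le1$. Let $\pi_l$ be the $L^2$ projection of
$u$ onto affine functions, taken on $U$ if $l=0$ and on a fixed ball with closure in $D_l$
otherwise. Subtracting $\pi_0$ from $u$, we assume that $\pi_0=0$. By the Sobolev inequalities,
\[
\|u-\pi_l\|_{L^\infty(D_l)}+\|\nabla u-\nabla\pi_l\|_{L^6(D_l)}\le C.
\]
The set $G_z=G\cap B(z,2r_z)$ is similar to one of two fixed domains with the cone property. By
scaling, there is an affine function $\pi_z$ such that
\[
r_z^{-1/2}\|u-\pi_z\|_{L^\infty(G_z)}+\|\nabla u-\nabla\pi_z\|_{L^6(G_z)}
\le C_0\|\nabla^2u\|_{L^2(G_z)}.
\]
Comparing these estimates on $D_l\cap G_z$, for the two labels $l$ sharing $z$, we find
\begin{equation}\label{E:joint}
|\pi_l(z)-\pi_z(z)|\le C,\qquad|\nabla\pi_l-\nabla\pi_z|\le Cr_z^{-1/2}.
\end{equation}
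Thus $\|\pi_l-\pi_l^t\|\le C$ by \eqref{E:defect}, where $t_j=\partial_3\pi_j$.

Let $c_j$ and $c_j'$ be the means of $\nabla u$ on $D_j\cap B(z_j,\delta)$ and
$D_0\cap B(z_j,\delta)$. Then $|c_j-\nabla\pi_j|+|c_j'|\le C$. On these two sets the Sobolev
inequality from $L^2$ to $L^6$ holds with an absolute constant. Comparison with
$\nabla\pi_{z_j}$ on $G_{z_j}$ therefore gives
$\ve^{1/2}|c_j-c_j'|\le C_0\|\nabla^2u\|_{L^2(G\cap B(z_j,\delta))}$. Define $J_ku=\ve^{1/2}t$.
Summing squares over $j$, we obtain $|J_ku|\le C_0+C\ve^{1/2}\le2C_0$ for small $\ve$. Combining
the preceding estimates with \eqref{E:thin}, we conclude that
\begin{equation}\label{E:gadget}
\begin{gathered}
\|u\|_{L^\infty(G)}\le C\ve^{-1/2},\\
\Big\|\nabla u-\sum_i(A_kt)_i\chi_{O_i}e_3\Big\|_{L^4(G)}\le2^{-k}\omega^{1/4}|t|+C.
\end{gathered}
\end{equation}
On the balls $B(z,r_z)$ we have used \eqref{E:joint}, which gives $r_z^{3/4}|\nabla\pi_z|\le C$.

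Conversely, given $t$, put $u=\pi_l^t$ on $D_l$. Near each joint $z$, replace this function by
\[
\pi_l^t(z)+\big(1-\eta((x-z)/r_z)\big)\big(\pi_l^t(x)-\pi_l^t(z)\big),
\]
which is constant on $B(z,r_z)$. The result is smooth in $G$, vanishes on $D_0$, and satisfies
$J_ku=\ve^{1/2}t$. Each joint contributes at most $C_0r_z(|\nabla\pi_l^t|^2+|\nabla\pi_{l'}^t|^2)$
to $\|\nabla^2u\|_{L^2}^2$. Hence, for small $\ve$,
\begin{equation}\label{E:lift}
\|\nabla^2u\|_{L^2(G)}^2\le C_0\ve|t|^2+C\ve^2|t|^2\le2C_0|J_ku|^2.
\end{equation}

\emph{Step 4: scaling.} Dilate $G$ by the factor $h=\ve^2/\omega$, and replace $u$ by
$h^{1/2}u(\cdot/h)$. This preserves $\|\nabla^2u\|_{L^2}$, multiplies $\|u\|_{L^\infty}$ by
$h^{1/2}$, and multiplies $\|\nabla u\|_{L^4}$ by $h^{1/4}$. Note that
$h^{-1/2}\ve^{-1/2}=(h^3\omega)^{-1/4}$. Denote the dilated linkage by $G_k$, and keep the notation
$O_i$ and $J_k$. If $\ve$ is small, the dilated box has diameter at most $2^{-k}$, and
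\eqref{E:gadget} gives, for every $u$,
\begin{equation}\label{E:scaled}
\begin{gathered}
\|u-\pi_0\|_{L^\infty(G_k)}\le\|\nabla^2u\|_{L^2(G_k)},\\
\Big\|\nabla(u-\pi_0)-\sum_i(A_kJ_ku)_i|O_i|^{-1/4}\chi_{O_i}e_3\Big\|_{L^4(G_k)}
\le C_02^{-k}\|\nabla^2u\|_{L^2(G_k)}.
\end{gathered}
\end{equation}

\emph{Step 5: the domain.} Let $U_*$ be a large open cube with top face in the plane $x_3=0$.
Translate the linkages horizontally so that their boxes have disjoint closures and the lower halves
of the boxes lie in $U_*$. Set $\Omega=U_*\cup\bigcup_kG_k$, with $B_0\subset U_*$, and
$Ju=(J_ku)_k$. Then $J$ is bounded. It is onto by \eqref{E:lift}, since the functions constructed
there extend by zero to $\Omega$.

We have $\|u\|_{L^\infty(U_*)}+\|\nabla u\|_{L^6(U_*)}\lesssim\|u\|$. Hence the function $\pi_0$
belonging to $G_k$ satisfies $\|\pi_0\|_{L^\infty(G_k)}\lesssim\|u\|$ and, by H\"older's inequality,
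$\|\nabla\pi_0\|_{L^4(G_k)}\lesssim2^{-k/4}\|u\|$. So \eqref{E:scaled} gives the embedding into
$L^\infty(\Omega)$. It also shows that the operator $K$ defined by \eqref{E:universal} satisfies
$\|Ku\|_{L^4(G_k)}\lesssim2^{-k/4}\|u\|$. On $U_*$ and on each $G_k$, this operator is compact by the
Rellich--Kondrachov theorem. Therefore $K$ is compact.

Finally, in view of the embedding into $L^\infty(\Omega)$, the Leibniz formula shows that
$\VV^2L^2(\Omega)$ is a Banach algebra if and only if $\|\nabla u\|_{L^4}\lesssim\|u\|$. By
\eqref{E:universal} and \eqref{E:lift}, this is equivalent to the boundedness of $A$ from $\ell^2$
into $\ell^4$.
\end{proof}

\end{document}
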